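\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Average Consensus Over Directed Networks Has No Local Linear Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a linear time-invariant algorithm can compute averages on all strongly connected directed networks when its coefficients are chosen from local information. We show that it cannot, for any fixed amount of memory per node and any fixed radius of local knowledge, even if all in-degrees and out-degrees are at most two. Consequently, the dependence of surplus-based averaging on a global parameter cannot be removed by any linear redesign, the broadcast gossip algorithm of Franceschelli, Giua, and Seatzu fails to converge to the average in expectation on some network, and no constant-coefficient gradient method admits a network-independent tuning on directed graphs. The proof combines two-sided bounds on the delay of a feedback loop with a divisibility property of exponential polynomials.
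\end{abstract}

\section{Introduction}

Averaging is a basic step in distributed estimation, control, and optimization. Each of $n$ agents holds a number $x_v$, and the agents wish to learn $\frac1n\sum_v x_v$ by sending messages along the edges of a network. On connected undirected networks, and more generally on strongly connected balanced ones, the Laplacian flow solves this problem \cite{OM}. This algorithm is linear and time-invariant, and an agent needs to know nothing about the network beyond its own links.

On general directed networks, the known solutions give up one of these features. Push-sum and weighted gossip \cite{KDG,BBTTV} run two linear iterations and divide one by the other. They need no global information, but they are nonlinear. The same device underlies subgradient-push \cite{NO}.

A second line of work keeps linearity by adding a companion, or surplus, variable. Cai and Ishii \cite{CI} proved that such an algorithm converges on every strongly connected digraph if a gain $\epsilon$ is small enough, and Wu and Rabbat \cite{WR} obtained results of this kind for broadcast gossip. As pointed out in \cite{CI}, a valid bound on $\epsilon$ involves non-local information. The known step-size conditions for the AB and Push-Pull methods \cite{XK,PSXN} also depend on the network, whereas network-independent step-sizes are available on undirected graphs \cite{LSY}. Earlier, Franceschelli, Giua, and Seatzu \cite{FGS} had proposed a linear broadcast algorithm with no global parameter. Simulations suggested that it converges, but a proof was missing, as both \cite{CI} and \cite{WR} record. To our knowledge, it has remained open whether any linear algorithm with locally chosen coefficients works on all digraphs.

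The closest negative results concern more restricted settings. Hendrickx and Tsitsiklis \cite{HT} showed that anonymous deterministic agents cannot average if they do not know their out-degrees. Our agents do know them. Olshevsky and Tsitsiklis \cite{OT} bounded from below the convergence time of smooth algorithms that store one number per node. Tegling, Bamieh, and Sandberg \cite{TBS} showed that second-order and higher-order consensus with fixed gains loses stability on growing families of networks, including directed rings. Rings cannot settle our question, because the Laplacian flow averages correctly on all of them.

In this paper, we answer the question in the negative for every linear time-invariant algorithm with local coefficients and finite memory. We impose no sign condition, conservation law, or stability requirement on the internal variables. We borrow the use of covering graphs from the theory of anonymous networks \cite{An}, and the reduction to a minimal representation from the theory of rational series \cite{BR}.

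The rest of the paper proceeds as follows. Section~\ref{sec:main} gives the model, the main theorem, and its consequences. Section~\ref{sec:chains} builds a family of networks and attaches a loop matrix to each. Section~\ref{sec:loop} bounds the eigenvalues of that matrix, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:conclusion} lists open questions.

\textbf{Notation and Basic Terminology:} We write $\N=\{0,1,\ldots\}$ and $[m]=\{1,\ldots,m\}$. The field of complex rational functions of $z$ is $\K$. For a matrix, $\|\cdot\|$ is the Euclidean operator norm. Digraphs are finite and have no loops or parallel edges, and $u\to v$ means that $v$ receives from $u$. The $r$-neighborhood $\mathcal N_r(v)$ is the subdigraph induced by the nodes at distance at most $r$ from $v$, where distance ignores directions.

\section{Problem Formulation and Main Result}\label{sec:main}

We first describe the class of algorithms, and then state the result.

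\subsection{General Framework}

\begin{definition}[Local Linear Rule]\label{def:rule}
Fix integers $d,r\ge1$. A local linear rule assigns to each node $v$ of each digraph a matrix $A_v\in\R^{d\times d}$ and vectors $p_v,q_v\in\R^d$, and to each edge $u\to v$ a matrix $B_{vu}\in\R^{d\times d}$, such that:
\begin{enumerate}[(a)]
\item $A_v,p_v,q_v$ depend only on the isomorphism class of $(\mathcal N_r(v),v)$;
\item $B_{vu}$ depends only on the isomorphism class of $(\mathcal N_r(v),v,u)$.
\end{enumerate}
\end{definition}

For $r\geq2$, the coefficients may use the in-degrees and out-degrees of both ends of an edge. Node $v$ keeps a state $s_v\in\R^d$. Given an input $x\in\R^n$, it starts from $s_v(0)=p_vx_v$ and outputs $y_v(t)=q_v^Ts_v(t)$. Define $Q$ by
\[
(Qs)_v=A_vs_v+\sum_{u\to v}B_{vu}s_u .
\]
The state evolves in discrete or continuous time according to
\begin{equation}\label{eq:dyn}
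s(t+1)=(I+\eta Q)s(t)\qquad\text{or}\qquad \dot s(t)=Qs(t),
\end{equation}
where $\eta>0$. A synchronous iteration $s(t+1)=Ws(t)$ with local coefficients is the case $Q=W-I$, $\eta=1$.

Periodic coefficients are also covered. For period $P$, we use $P$ copies of the state, let each step move the state to the next copy, and add up the outputs of the copies. In particular, an algorithm may communicate any fixed number of times per iteration.

We use a weak notion of success. The rule \emph{averages on} a digraph $\G$ if, for at least one of the dynamics \eqref{eq:dyn}, the time average of $y_v(t)$ converges to $\frac1n\sum_ux_u$ for every input $x$ and every node $v$. The parameter $\eta$ may depend on $\G$. Ordinary convergence of the outputs implies this property.

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
For every local linear rule, there is a strongly connected digraph, with all in-degrees and out-degrees at most two, on which the rule does not average.
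\end{theorem}

Before turning to the proof, we discuss three consequences.

\textbf{1. Gossip algorithms}: Suppose that at each step a uniformly random node $u$ broadcasts, independently of the past. It replaces $s_u$ by $C_us_u$, and each out-neighbor $v$ replaces $s_v$ by $C'_{vu}s_v+B_{vu}s_u$. If these matrices, the initialization, and the output are local as in Definition~\ref{def:rule}, then $\mathbb E[s(t)]$ follows \eqref{eq:dyn} with $\eta=1/n$ and
\[
A_v=C_v-I+\sum_{u\to v}(C'_{vu}-I).
\]
Hence, on some strongly connected digraph, the algorithm fails to converge to the average in expectation, and so also in mean square. This applies to the algorithm of \cite{FGS} and to every local choice of the parameters in \cite{WR}. We make no claim about almost sure convergence.

\textbf{2. Network-independent step-sizes}: Consider a gradient method for minimizing $\sum_vf_v$ whose updates are linear in the states and the gradients, with constant local coefficients. Take $f_v(\xi)=\frac12(\xi-x_v)^2$, so that the minimizer is the average, and start the iterates at zero. Storing $x_v$ in an extra coordinate turns the method into a local linear rule. Therefore, it fails on some strongly connected digraph, although every $f_v$ has condition number one. This covers AB and Push-Pull \cite{XK,PSXN}, as well as their variants with momentum, extra memory, or node-dependent step-sizes, whenever the parameters are chosen locally.

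\textbf{3. What makes averaging possible}: Each of the following relaxations removes the obstruction. If the networks are balanced, the Laplacian flow works. If a bound on $n$ is known, only finitely many digraphs remain, and a single $\epsilon$ in \cite{CI} serves all of them. If the output may be a quotient of two states, one of which is initialized to $1$, push-sum works.

The simplest way for a rule to fail is shown next.

\begin{example}
Run the synchronous algorithm of \cite{CI} on a directed $n$-cycle, with weights $1/2$ and a fixed $\epsilon>0$. Put $\theta=2\pi/n$ and $b=(1-e^{i\theta})/2$. On a Fourier mode of frequency $\theta$, the matrix $Q$ acts as
\[
\begin{pmatrix}-b&\epsilon\\ b&-b-\epsilon\end{pmatrix},
\]
and the transfer function from input to output is $(z+b+\epsilon)/((z+b)^2+\epsilon z)$. For large $n$, it has a pole at $z=\theta^2/(4\epsilon)+O(\theta^3)$, and the outputs grow exponentially.
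\end{example}

A general rule can avoid this instability, so the proof uses networks in which a long trunk splits into $m$ long branches that merge again. We show that the delay of a signal traveling around such a network is comparable to the length of \emph{one} cycle. Exact averaging, on the other hand, forces a quantity built from these delays to be divisible by $n$, which counts \emph{all} branches. For large $m$, the two facts are incompatible.

\section{Transfer Functions on Chains of Blocks}\label{sec:chains}

From now on, we fix a rule and work under the following assumption, which will lead to a contradiction.

\begin{assumption}\label{as:works}
The rule averages on every strongly connected digraph whose in-degrees and out-degrees are at most two.
\end{assumption}

We use it only through the transfer functions $Y_{vu}(z)=q_v^T[(zI-Q)^{-1}]_{vu}\,p_u$.

\begin{lemma}\label{lem:abel}
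If the rule averages on $\G$, then $Y_{vu}$ has no pole in $\re z>0$, and $\lim_{z\to0}zY_{vu}(z)=1/n$, for all nodes $u,v$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Digraphs with degrees at most two have finitely many $r$-neighborhoods, so finitely many matrices $A_v,B_{vu}$ occur in them. Let $M\ge1$ bound their norms. Let $Z$ be the finite set of eigenvalues of these $A_v$ that have negative real part, and put
\begin{equation}\label{eq:const}
c=\frac1{9M},\qquad C=1+3d\sum_{\zeta\in Z}\frac1{|\zeta|}.
\end{equation}
These constants depend only on the rule. Let $m\geq 2d+2$ be a power of two, to be chosen at the end, and let $h=2r+2$.

For $\ell=(\ell_0,\ldots,\ell_m)\in\N^{m+1}$, the \emph{block} $\ell$ is the following digraph:
\begin{enumerate}[(i)]
\item a directed path with $h+\ell_0$ edges (the trunk) leads from an entry node to the root of a complete binary out-tree with $m$ leaves;
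\item for each $i\in[m]$, a directed path with $h+\ell_i$ edges (a branch) leads from the $i$th leaf of this tree to the $i$th leaf of a complete binary in-tree;
\item a directed path with $h$ edges leads from the root of the in-tree to an exit node.
\end{enumerate}
A \emph{word} is a finite sequence $w=(\ell^1,\ldots,\ell^k)$ of blocks. For nonempty $w$, the \emph{chain} $\G(w)$ is obtained by identifying the exit of each block with the entry of the next, cyclically. It is strongly connected, and its degrees are at most two. We denote the entry of the first block by $o$.

Call a node \emph{plain} if its distance from every tree exceeds $r$. Entry nodes are plain. The neighborhood of a plain node is a directed path, so all plain nodes have the same data $A,p,q$ and the same matrix $B$ on their incoming edge. Since $h>2r+1$, the neighborhoods of the other nodes depend neither on the lengths $\ell_i$ nor on the other blocks. Put
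\[
G=(zI-A)^{-1}B,\qquad \hat p=(zI-A)^{-1}p .
\]
Give each edge $u\to v$ the weight $(zI-A_v)^{-1}B_{vu}$. Let $\Lambda_\ell\in\K^{d\times d}$ be the sum, over the $m$ paths from the entry to the exit of block $\ell$, of the product of the weights along the path, with later edges on the left. Then
\begin{equation}\label{eq:block}
\Lambda_\ell=\sum_{i=1}^m H_i\,G^{\ell_i}\,H_i'\,G^{\ell_0}\,H''
\end{equation}
for matrices $H_i,H_i',H''$ over $\K$ that do not depend on $\ell$. For a word, set $\Lambda_w=\Lambda_{\ell^k}\cdots\Lambda_{\ell^1}$, with $\Lambda_\emptyset=I$. For nonempty $w$, we have $\Lambda_w(z)\to0$ as $z\to\infty$. Thus $I-\sigma\Lambda_w$ is invertible over $\K$ for every $\sigma\in\C$.

\begin{lemma}\label{lem:transfer}
Let $w=w'w''w'''$ with $w''$ nonempty, and let $\sigma$ be a root of unity. Under Assumption~\ref{as:works}, the function
\begin{equation}\label{eq:twisted}
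q^T\Lambda_{w'}(I-\sigma\Lambda_w)^{-1}\Lambda_{w'''}\,\hat p
\end{equation}
has no pole in $\re z>0$. Moreover, on $\G(w)$ we have $Y_{oo}=q^T(I-\Lambda_w)^{-1}\hat p$.
\end{lemma}
\begin{proof}
Let $\sigma^J=1$, and consider the chain formed by $J$ copies of $w$, numbered $0,\ldots,J-1$. Put the complex input $\sigma^{-(j+1)}$ at the end of $w'w''$ in copy $j$, and zero elsewhere. The vector $\hat s=(zI-Q)^{-1}s(0)$ satisfies
\[
\hat s_v=(zI-A_v)^{-1}\Big(\sum_{u\to v}B_{vu}\hat s_u+p_vx_v\Big).
\]
Hence its values $\xi_j$ at the beginnings of the copies satisfy
\[
\xi_{j+1}=\Lambda_w\xi_j+\sigma^{-(j+1)}\Lambda_{w'''}\hat p ,
\]
with indices modulo $J$. The unique solution is $\xi_j=\sigma^{-j}(I-\sigma\Lambda_w)^{-1}\Lambda_{w'''}\hat p$. At the end of $w'$ in copy $0$, the value of $q^T\hat s$ is therefore \eqref{eq:twisted}. This is a linear combination of transfer functions with constant coefficients, so Lemma~\ref{lem:abel} applies. The last claim is the case $J=1$, $w'=w'''=\emptyset$.
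\end{proof}

The matrices $\Lambda_w$ may have unstable modes that the outputs do not see. We remove them in two steps. First, let $\mathcal R\subseteq\K^d$ be the span of all vectors $\Lambda_w\hat p$, and let
\[
\mathcal R_0=\{\xi\in\mathcal R: q^T\Lambda_w\xi=0\text{ for all words }w\}.
\]
Both spaces are invariant under every $\Lambda_\ell$. Fix a basis of $V=\mathcal R/\mathcal R_0$, and let $\Gamma_w,\bar p,\bar q$ be the matrices and vectors induced on $V$ by $\Lambda_w,\hat p,q$. The following properties are immediate:
\begin{enumerate}[(P1)]
\item The functions in Lemma~\ref{lem:transfer} do not change when $\Lambda,\hat p,q$ are replaced by $\Gamma,\bar p,\bar q$. In particular, $V\ne0$, since $Y_{oo}\neq0$.
\item The characteristic polynomial of $\Gamma_w$ divides that of $\Lambda_w$.
\item The entries of $\Gamma_\ell$ are $\K$-linear combinations of the entries of $\Lambda_\ell$, with coefficients independent of $\ell$.
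\item The vectors $\Gamma_w\bar p$ span $V$, and the row vectors $\bar q^T\Gamma_w$ span its dual.
\end{enumerate}
Second, we find two fixed words that expose every mode passing through them.

\begin{lemma}\label{lem:words}
There are words $\alpha$ and $\beta$ with the following properties. Each row of $\Gamma_\alpha$ is a $\K$-linear combination of the vectors $\bar q^T\Gamma_{\alpha'}$, where $\alpha'$ ranges over the prefixes of $\alpha$. Each column of $\Gamma_\beta$ is a $\K$-linear combination of the vectors $\Gamma_{\beta'}\bar p$, where $\beta'$ ranges over the suffixes of $\beta$. Here, prefixes and suffixes include the empty word and the whole word.
\end{lemma}
\begin{proof}
Let $V_\alpha$ be the common kernel of the row vectors $\bar q^T\Gamma_{\alpha'}$. We need $\Gamma_\alpha V_\alpha=0$. Start with $\alpha=\emptyset$. If $\Gamma_\alpha\xi\ne0$ for some $\xi\in V_\alpha$, then (P4) gives a word $w$ with $\bar q^T\Gamma_w\Gamma_\alpha\xi\neq0$. Thus $V_{\alpha w}$ is a proper subspace of $V_\alpha$, and we replace $\alpha$ by $\alpha w$. This can happen at most $d$ times. The transposed argument, in which words are added at the front, gives $\beta$.
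\end{proof}

For the rest of the proof, we study the chains $\G_\ell=\G(\alpha\,\ell\,\beta)$, in which only the middle block varies. Define the \emph{loop matrix} and its characteristic polynomial by
\[
\Phi_\ell=\Gamma_\beta\Gamma_\ell\Gamma_\alpha,\qquad \chi_\ell(\lambda,z)=\det(\lambda I-\Phi_\ell(z)).
\]
Let $\rho_\ell(z)$ be the largest modulus of a root of $\chi_\ell(\cdot,z)$. Let $n(\ell)$ be the number of nodes of $\G_\ell$, and let $L^-(\ell)$ and $L^+(\ell)$ be the lengths of its shortest and longest directed cycles. With $n_0=n(0,\ldots,0)$, we have
\begin{equation}\label{eq:sizes}
n(\ell)=n_0+\sum_{i=0}^m\ell_i,\qquad \ell_0\le L^-(\ell)\le L^+(\ell)\le n_0+\ell_0+\max_{i\in[m]}\ell_i .
\end{equation}

\section{Gain and Delay of the Loop}\label{sec:loop}

In this section, $\ell$ is fixed, and we omit it from the notation. We show that the eigenvalues of $\Phi$ that equal $1$ at $z=0$ move away from $1$ at a speed comparable to the length of a cycle.

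We begin with a bound for large $z$. If $|z|\ge9M$, each edge weight has norm at most $M/(|z|-M)\le1/8$. Since out-degrees are at most two, the sum of $2^{-\text{length}}$ over the directed cycles through $o$ is at most $1$. By (P2),
\begin{equation}\label{eq:far}
\rho(z)\le\|\Lambda_{\alpha\ell\beta}(z)\|\le4^{-L^-}\qquad\text{for }|z|\ge9M .
\end{equation}

\begin{lemma}\label{lem:gain}
The coefficients of $\chi$ have no pole in $\re z\ge0$, and $\rho(z)\le1$ there.
\end{lemma}
\begin{proof}
For a root of unity $\sigma$, let
\[
F_\sigma=\tr\big[\Phi(I-\sigma\Phi)^{-1}\big]=\tr\big[\Gamma_\ell\,\Gamma_\alpha(I-\sigma\Phi)^{-1}\Gamma_\beta\big].
\]
By Lemma~\ref{lem:words}, $F_\sigma$ is a combination of the functions $\bar q^T\Gamma_{\alpha'}(I-\sigma\Phi)^{-1}\Gamma_{\beta'}\bar p$, with coefficients in $\K$ that do not depend on $\sigma$. By Lemma~\ref{lem:transfer} and (P1), these functions have no pole in $\re z>0$. Hence there is a finite set, independent of $\sigma$, that contains all poles of $F_\sigma$ in this half-plane. Add to it the poles of $\Phi$ and the finitely many points at which distinct eigenvalue branches meet. Let $\Omega$ be the open right half-plane with this set removed. Then $\Omega$ is connected, and $\rho$ is continuous on it.

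Suppose that $\rho>1$ somewhere in $\Omega$. By \eqref{eq:far}, there is a point $z_0\in\Omega$ with $\rho(z_0)=1$, and thus an analytic eigenvalue branch $\lambda(z)$ near $z_0$ with $|\lambda(z_0)|=1$. This branch is not constant, since a constant branch would be an eigenvalue for large $z$ too, contrary to \eqref{eq:far}. By the open mapping theorem, $\sigma\lambda(z_1)=1$ for some nearby $z_1\in\Omega$ and some root of unity $\sigma$. Now
\[
F_\sigma=\sum_j\frac{\lambda_j}{1-\sigma\lambda_j},
\]
where the sum runs over the eigenvalues with multiplicity. All terms that are singular at $z_1$ are copies of the same term, so $F_\sigma$ has a pole at $z_1$. This is a contradiction.

Thus $\rho\le1$ on $\Omega$. The coefficients of $\chi$ are rational and bounded on $\Omega$, so they have no pole on its closure. The bound extends by continuity.
\end{proof}

The next lemma applies the maximum principle on each side of the imaginary axis, in the manner of the Schwarz lemma and the Bernstein--Walsh inequality.

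\begin{lemma}\label{lem:two}
With $c$ and $C$ as in \eqref{eq:const}, we have:
\begin{enumerate}[(a)]
\item $\rho(z)\le e^{-cL^-z}$ for real $z\in(0,9M]$;
\item $\rho(z)\le e^{CL^+|z|}$ for all sufficiently small complex $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\ge1$, let $t_k=\tr\Phi^k$. This rational function is the $k$th power sum of the roots of $\chi$, so $\rho(z)=\limsup_k|t_k(z)|^{1/k}$. By Lemma~\ref{lem:gain}, $|t_k|\le d$ on $\re z\ge0$.

(a) Consider $t_k(z)e^{kcL^-z}$ on the half-disc $|z|\le9M$, $\re z\ge0$. Its modulus is at most $d$ on the diameter. By \eqref{eq:far}, it is at most $d(e/4)^{kL^-}\le d$ on the arc. The maximum principle gives $|t_k(z)|\le d\,e^{-kcL^-\re z}$. Now take $k$th roots.

(b) By (P2), $|t_k|\le d\,\|\Lambda_{\alpha\ell\beta}\|^k$. Each edge weight has poles of order at most $d$. Hence the poles of $t_k$ in $\re z<0$ lie in $Z$ and have order at most $kdL^+$. Let
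\[
\Theta(z)=\prod_{\zeta\in Z}\frac{z-\zeta}{z+\bar\zeta}.
\]
The function $t_k\Theta^{kdL^+}$ is analytic and bounded on $\re z\le0$. Since $|\Theta|=1$ on the imaginary axis, its modulus is at most $d$ throughout this half-plane. Taking $k$th roots gives $\rho(z)\le|\Theta(z)|^{-dL^+}$ there. For $|z|\le|\zeta|/2$,
\[
\left|\frac{z+\bar\zeta}{z-\zeta}\right|\le\frac{|\zeta|+|z|}{|\zeta|-|z|}\le e^{3|z|/|\zeta|}.
\]
This proves (b) for $\re z\le0$. For $\re z>0$, use Lemma~\ref{lem:gain}.
\end{proof}

We now bring in the value of the limit. Let
\[
N(z)=\bar q^T\operatorname{adj}(I-\Phi(z))\,\bar p=\chi(1,z)\,Y_{oo}(z).
\]
By Lemmas~\ref{lem:abel} and~\ref{lem:gain}, $N$ has at most a simple pole at $0$. Define the numbers $E_j,D_j,N_j$ by
\begin{equation}\label{eq:EDN}
\chi(\lambda,0)=\sum_{j\ge0}E_j(\lambda-1)^j,\qquad \chi(1,z)=\sum_{j\ge0}D_jz^j,\qquad N(z)=\sum_{j\ge-1}N_jz^j .
\end{equation}

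\begin{lemma}\label{lem:delay}
Let $k\geq0$ be the multiplicity of $1$ as a root of $\chi(\cdot,0)$. Then $E_k\ne0$, and for every $0\le\nu\le k$,
\begin{equation}\label{eq:key}
|E_\nu|\le2^d,\qquad (cL^-)^\nu|E_\nu|\le|D_\nu|\le(CL^+)^\nu|E_\nu|,\qquad D_\nu=n\,N_{\nu-1}.
\end{equation}
\end{lemma}
\begin{proof}
Near $z=0$, the roots of $\chi(\cdot,z)$ are given by convergent Puiseux series. Consider one of the $k$ roots that tend to $1$. By Lemma~\ref{lem:two}-(a), it is not identically $1$, so
\[
\lambda(z)=1+\kappa z^\theta+o(|z|^\theta)
\]
with $\kappa\ne0$ and a rational $\theta>0$. Every determination of the series is a root. We may therefore approach $0$ along a ray, with a determination for which $\kappa z^\theta>0$. Lemma~\ref{lem:two}-(b) then shows that $\theta\ge1$, and that $|\kappa|\le CL^+$ if $\theta=1$. On the positive real axis, Lemma~\ref{lem:two}-(a) gives $|1-\lambda(z)|\ge1-e^{-cL^-z}$. Hence $\theta=1$ and
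\[
cL^-\le|\kappa|\le CL^+ .
\]
The number $E_k$ is the product of $1-\lambda_j(0)$ over the remaining roots. By Lemma~\ref{lem:gain}, $0<|E_k|\le2^d$. Multiplying the factors $1-\lambda_j(z)$ over all roots, we see that $\chi(1,z)$ vanishes to order exactly $k$, with $|D_k|=|E_k|\prod_{j=1}^k|\kappa_j|$. Since $zY_{oo}(z)\to1/n$, the leading term of $N(z)$ is $(D_k/n)z^{k-1}$. This proves \eqref{eq:key} for $\nu=k$. For $\nu<k$, we have $E_\nu=D_\nu=N_{\nu-1}=0$.
\end{proof}

\section{Dependence on the Lengths and Proof of the Main Result}\label{sec:proof}

We now let $\ell$ vary. An \emph{exponential polynomial} is a finite sum
\[
F(\ell)=\sum_\gamma P_\gamma(\ell)\,\gamma^\ell,\qquad \gamma^\ell=\prod_{i=0}^m\gamma_i^{\ell_i},
\]
where the \emph{bases} $\gamma\in(\C\setminus\{0\})^{m+1}$ are distinct and the $P_\gamma$ are nonzero polynomials. We write $|\gamma|=(|\gamma_0|,\ldots,|\gamma_m|)$, and we let $T_i$ be the shift that increases $\ell_i$ by one. We use three standard facts about linear recurrences (see \cite{EPSW}; the first two extend to several variables one coordinate at a time):
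\begin{enumerate}[(F1)]
\item If, for each $i$, a function on $\N^{m+1}$ is annihilated by a nonzero complex polynomial in $T_i$, then it is an exponential polynomial on some orthant $\{\ell:\min_i\ell_i\ge\ell^*\}$.
\item The values on an orthant determine the bases and the polynomials $P_\gamma$.
\item In one variable, polynomial growth implies that all bases satisfy $|\gamma|\le1$. Boundedness implies, in addition, that $P_\gamma$ is constant whenever $|\gamma|=1$.
\end{enumerate}

\begin{lemma}\label{lem:exp}
There is an orthant on which $E_j(\ell)$, $D_j(\ell)$, and $N_{j-1}(\ell)$ are exponential polynomials for all $0\le j\le d$. Each base $\gamma$ of $E_j$ or $D_j$ has $\gamma_i\ne1$ for at most $d$ indices $i\in[m]$.
\end{lemma}
\begin{proof}
Let $F(\ell,z)$ be $N_\ell(z)$, $\chi_\ell(1,z)$, or a coefficient of $\chi_\ell(\lambda,z)$ as a polynomial in $\lambda-1$. By \eqref{eq:block} and (P3), $F$ is a fixed polynomial over $\K$ in the entries of $G^{\ell_0},\ldots,G^{\ell_m}$. For each $i$, the monomials of bounded degree in the entries of $G^{\ell_i}$ span a finite-dimensional, shift-invariant space of sequences over $\K$. Hence $\Pi(T_i)F=0$ for some nonzero polynomial $\Pi$ with coefficients in $\K$. After multiplication by a power of $z$, we can expand $\Pi=\Pi_0+z\Pi_1+\cdots$, where the $\Pi_k$ are complex polynomials and $\Pi_0\neq0$.

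For every $\ell$, the function $F$ has at most a simple pole at $z=0$. Write $F=\sum_{j\ge-1}F_j(\ell)z^j$. Comparing coefficients gives
\[
\Pi_0(T_i)F_j=-\sum_{k=1}^{j+1}\Pi_k(T_i)F_{j-k}.
\]
By induction, $\Pi_0(T_i)^{j+2}F_j=0$. The first claim follows from (F1).

By \eqref{eq:block} and (P3), each entry of $\Phi_\ell$ is a sum of terms, each of which involves at most one of $\ell_1,\ldots,\ell_m$. The matrix $\Phi_\ell$ has size at most $d$, so $\chi_\ell$ is a sum of terms that each involve at most $d$ of them. Therefore, for any $U\subseteq[m]$ with $|U|=d+1$, the operator $\prod_{i\in U}(T_i-1)$ annihilates $\chi_\ell$, and hence $E_j$ and $D_j$. If $\gamma_i\ne1$, then $T_i-1$ maps $P\gamma^\ell$ to $P'\gamma^\ell$ with $P'\ne0$ whenever $P\neq0$. By (F2), no base can have $\gamma_i\neq1$ for all $i\in U$.
\end{proof}

To pass from exponential polynomials to ordinary ones, we average over boxes. For $\omega\in(0,\infty)^{m+1}$ and $\tau>0$, let $\langle\cdot\rangle_{\tau,\omega}$ denote the average over
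\[
\ell\in\lfloor\tau\omega\rfloor+\{0,\ldots,\lfloor\sqrt\tau\rfloor\}^{m+1}.
\]

\begin{lemma}\label{lem:box}
Let $F$ be an exponential polynomial, and let $\mu,\omega\in(0,\infty)^{m+1}$ satisfy $|\gamma|^\omega<\mu^\omega$ for every base $\gamma$ of $F$ with $|\gamma|\ne\mu$. If no base has $|\gamma|=\mu$, then $\langle|F|^2\mu^{-2\ell}\rangle_{\tau,\omega}$ decays exponentially as $\tau\to\infty$. Otherwise, let $k$ be the largest degree of the $P_\gamma$ with $|\gamma|=\mu$, and let $P_\gamma^{[k]}$ be the homogeneous part of $P_\gamma$ of degree $k$. Then
\[
\lim_{\tau\to\infty}\tau^{-2k}\big\langle|F|^2\mu^{-2\ell}\big\rangle_{\tau,\omega}=\sum_{|\gamma|=\mu}\big|P_\gamma^{[k]}(\omega)\big|^2 .
\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

We call the right-hand side the \emph{leading form} of $F$ at $\mu$. It is a nonzero homogeneous real polynomial in $\omega\in\R^{m+1}$.

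\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that Assumption~\ref{as:works} holds. Restrict $\ell$ to the orthant of Lemma~\ref{lem:exp}, and let $\nu\le d$ be the smallest multiplicity of $1$ as a root of $\chi_\ell(\cdot,0)$ on this orthant. Write $E=E_\nu$ and $D=D_\nu$. By Lemma~\ref{lem:delay}, $E$ is not identically zero, and \eqref{eq:key} holds on the whole orthant.

In particular, $E$ is bounded and $D$ has polynomial growth. Apply (F3) in one coordinate with the others fixed, and then apply (F2) to the other coordinates. Together with the identity $D=n(\ell)N_{\nu-1}$ and (F2), this gives:
\begin{enumerate}[(a)]
\item Every base of $E$ or $D$ satisfies $|\gamma_i|\le1$ for all $i$.
\item If a base $\gamma$ of $E$ has $|\gamma_i|=1$, then its polynomial $P_\gamma$ does not involve $\ell_i$.
\item Every polynomial $P_\gamma$ of $D$ is divisible by $n_0+\ell_0+\cdots+\ell_m$.
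\end{enumerate}

Let $\mathcal M$ be the finite nonempty set of the vectors $|\gamma|$, where $\gamma$ ranges over the bases of $E$ and $D$. Choose
\[
\omega^*=(1,\omega_1^*,\ldots,\omega_m^*),\qquad 0<\omega_i^*<1/m,
\]
so that the numbers $\mu^{\omega^*}$, $\mu\in\mathcal M$, are distinct. This excludes only finitely many hyperplanes through the origin. From now on, let $\mu$ be the element of $\mathcal M$ with the largest such number. Let $X$ be the open cone of positive vectors $\omega$ for which $\mu$ is the unique maximizer. Put
\[
U=\{i\in[m]:\mu_i<1\},\qquad W=[m]\setminus U .
\]
Lemma~\ref{lem:exp} gives $|U|\le d$.

For $\omega\in X$, square the two middle inequalities in \eqref{eq:key}, multiply them by $\mu^{-2\ell}$, and average. By \eqref{eq:sizes}, on the box we have
\[
L^-\ge(1-o(1))\,\tau\omega_0,\qquad L^+\le(1+o(1))\,\tau\big(\omega_0+\max_{i\in[m]}\omega_i\big).
\]
Thus the averages for $D$ and $E$ differ by a factor of order $\tau^{2\nu}$. At least one of $D$ and $E$ has a base of modulus $\mu$. Apply Lemma~\ref{lem:box} at a point of $X$ where the leading forms that exist are positive. It shows that both $D$ and $E$ have such bases, and that the degree $k$ for $D$ exceeds the one for $E$ by exactly $\nu$. Let $\mathcal D$ and $\mathcal E$ be their leading forms at $\mu$. Letting $\tau\to\infty$ at an arbitrary $\omega\in X$, we obtain
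\begin{equation}\label{eq:forms}
(c\,\omega_0)^{2\nu}\,\mathcal E(\omega)\le\mathcal D(\omega)\le\Big(C\big(\omega_0+\max_{i\in[m]}\omega_i\big)\Big)^{2\nu}\mathcal E(\omega).
\end{equation}
By (b), $\mathcal E$ does not depend on $\omega_i$ for $i\in W$. By (c),
\begin{equation}\label{eq:zero}
\mathcal D(\omega)=0\qquad\text{for all }\omega\in\R^{m+1}\text{ with }\omega_0+\cdots+\omega_m=0 .
\end{equation}
Since $\mathcal E$ is nonzero and homogeneous, we can perturb $\omega_1^*,\ldots,\omega^*_m$ slightly so that $\mathcal E(\omega^*)>0$, keeping $\omega^*\in X$ and $0<\omega_i^*<1/m$.

For $t\in\R$, let $\omega(t)$ be $\omega^*$ with all coordinates in $W$ replaced by $t$, and define the real polynomial
\[
\varphi(t)=\frac{\mathcal D(\omega(t))}{\mathcal E(\omega^*)} .
\]
For $t\ge1/m$, passing from $\omega^*$ to $\omega(t)$ only increases coordinates in $W$. This leaves $\mu^\omega$ unchanged and, by (a), does not increase the corresponding number for any other element of $\mathcal M$. Hence $\omega(t)\in X$. Since $\mathcal E(\omega(t))=\mathcal E(\omega^*)$, inequality \eqref{eq:forms} gives
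\[
c^{2\nu}\le\varphi(t)\le\big(C(1+t)\big)^{2\nu}\qquad\text{for all }t\ge1/m .
\]
Recall that $c\le1\le C$ and $\nu\le d$. It follows that $\varphi$ has degree at most $2d$, that $\varphi(1/m)\ge c^{2d}$, and that $|\varphi|\le(2C)^{2d}$ on $[1/2,1]$. All norms on the polynomials of degree at most $2d$ are equivalent. Therefore $|\varphi'|\le K_d(2C)^{2d}$ on $[-1,1]$, where $K_d$ depends only on $d$.

On the other hand, \eqref{eq:zero} shows that $\varphi$ vanishes at
\[
t_0=-\frac{1+\sum_{i\in U}\omega_i^*}{|W|},\qquad\text{where}\qquad|t_0|\le\frac2{m-d}\le1 .
\]
By the mean value theorem,
\[
c^{2d}\le\varphi(1/m)-\varphi(t_0)\le K_d\,(2C)^{2d}\Big(\frac1m+\frac2{m-d}\Big).
\]
None of $c$, $C$, $d$, and $K_d$ depends on $m$, so this inequality is false when $m$ is large enough. Hence Assumption~\ref{as:works} cannot hold.
\end{proof}

\section{Conclusion and Future Research}\label{sec:conclusion}

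We proved that no linear time-invariant algorithm with finite memory and local coefficients computes averages on all strongly connected digraphs. The global parameter in surplus-based averaging and the network-dependent step-size in Push-Pull are therefore unavoidable within this class.

Several questions remain. The proof gives no explicit bound on the size of a digraph that defeats a given rule. It does not cover coefficients that depend on unique identifiers. For randomized algorithms, it rules out convergence to the average in expectation and in mean square, but leaves almost sure convergence open.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:abel}]
Put the input $1$ at $u$ and $0$ elsewhere, and let $y(t)$ be the output at $v$. Its time averages converge to $1/n$.

In discrete time, this implies $y(t)=O(t)$. For large $z$, the Neumann series gives
\[
Y_{vu}(z)=\eta\sum_{t\ge0}y(t)(1+\eta z)^{-t-1}.
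\]
The right-hand side is analytic on $|1+\eta z|>1$, a connected region that contains $\re z>0$. Hence the identity holds there, and $Y_{vu}$ has no pole there. With $b=(1+\eta z)^{-1}$, we have $zY_{vu}(z)=(1-b)\sum_ty(t)b^t$. Since Ces\`aro convergence implies Abel convergence, this tends to $1/n$ as $z\downarrow0$.

In continuous time, $S(t)=\int_0^ty=t/n+o(t)$. Integration by parts gives $Y_{vu}(z)=z\int_0^\infty S(t)e^{-zt}\,dt$ for large $\re z$, and hence for all $\re z>0$. Both conclusions follow as before. Finally, $Y_{vu}$ is rational, so the limit along the positive axis is also the limit as $z\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
On the box, $\ell=\tau\omega+O(\sqrt\tau)$. If $|\gamma|\ne\mu$, then $P_\gamma(\ell)\gamma^\ell\mu^{-\ell}$ is uniformly exponentially small in $\tau$. This proves the first claim. If $|\gamma|=\mu$, put $\theta_\gamma=(\gamma_i/\mu_i)_{i=0}^m$, whose coordinates have modulus one. Uniformly on the box,
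\[
\tau^{-k}F(\ell)\,\mu^{-\ell}=\sum_{|\gamma|=\mu}P_\gamma^{[k]}(\omega)\,\theta_\gamma^{\,\ell}+o(1).
\]
For $\gamma\ne\gamma'$, the average of $\theta_\gamma^{\,\ell}\,\overline{\theta_{\gamma'}^{\,\ell}}$ tends to zero, because in some coordinate it is the average of a geometric progression whose ratio is different from $1$ and has modulus one. Expanding the square completes the proof.
\end{proof}

\end{document}
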